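# Bosonic thermoelectric transport and the recovery of universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collisionless theories of the normal two-dimensional Bose gas predict thermoelectric coefficients whose behavior near condensation depends on the dissipation mechanism. We show that two-body collisions of any fixed nonzero strength restore universality. We treat the full linearized quantum Boltzmann equation with an arbitrary energy-dependent relaxation time, and prove that collisions equalize the drift velocity at a rate that grows at least as the phase-space density $N$. As the fugacity tends to one, the continuum of collisionless behaviors collapses to two classes. If the momentum relaxation rate is bounded at low energy, the Seebeck coefficient approaches $\pi^2/3N$ and the thermal conductivity becomes independent of the dissipation. If the rate diverges as a power, the Seebeck coefficient and Lorenz number tend to universal numbers. In neither case does the Seebeck coefficient change sign.

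## I. Introduction to Collisional Transport in Bose Gases

A degenerate Fermi gas with elastic scattering has Lorenz number $\pi^2/3$, whatever the energy dependence of the scattering. Measurements on a two-dimensional atomic gas [1] raised the question of whether bosons obey a comparable law.

Rançon, Chin and Levin [2] concluded that they do not. For independent bosons with relaxation time $\tau\propto\epsilon^{\eta/2}$, the behavior near condensation depends on $\eta$. Let $a$ denote the distance from condensation in units of $T$. For Ohmic dissipation they found a thermopower $\mathcal S\propto a\ln(1/a)$ and a Lorenz number $\mathcal L\propto a$, and they inferred that $\mathcal S$ changes sign at the transition. Boyack *et al.* [3] extended this approach to magnetotransport, again for independent quasiparticles. Interacting bosons have been treated in the different setting of channels and point contacts [4,5].

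These bulk theories omit collisions between the bosons. Collisions conserve momentum, but they redistribute the current among energies. It is known that when they are made much faster than momentum relaxation, $\mathcal S$ approaches the entropy per particle and $\mathcal L$ becomes small; see Ref. [6] for electrons. For Bose gases, collisional transport coefficients have been computed in three dimensions, numerically or with truncated expansions, in the absence of momentum relaxation [7–9].

In this paper we keep both processes, at an arbitrary ratio of strengths and without truncation. We find that in two dimensions degeneracy alone makes collisions dominant. The main results are the bounds (19)–(21), which hold at finite fugacity, and the universal laws (26) and (27). The second of these laws differs from the hydrodynamic answer. Our tools are the variational principle of transport theory [10], a weighted Hardy inequality [11], and convergence of quadratic forms in the manner of Mosco [12]. All estimates needed are derived below.

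### A. Transport Equations

We set $\hbar=k_B=1$ and write the particle and heat currents as

$$
\mathbf J_p=-L_{11}\nabla\mu-L_{12}\nabla T,\qquad \mathbf J_Q=-L_{21}\nabla\mu-L_{22}\nabla T .
$$

Then $\sigma=L_{11}$, $\mathcal S=L_{12}/L_{11}$, the thermal conductivity is $\kappa=L_{22}-L_{12}L_{21}/L_{11}$, and $\mathcal L=\kappa/T\sigma$.

The bosons have energy $\epsilon=k^2/2m$ and a contact interaction of strength $\tilde g/m$. As in Ref. [2], the mean-field shift is absorbed into the fugacity $e^{-a}$. We take $0<a\le1$ and define

$$
x=\frac\epsilon T,\quad \xi=x+a,\quad b(x)=\frac1{e^{\xi}-1},\quad \nu(x)=xb(1+b),\quad \langle f\rangle=\int_0^\infty f\,\nu\,dx .
$$

The bracket is not normalized. With $\lambda^2=2\pi/mT$, the particle density $n$ and entropy density $s$ are given by

$$
N\equiv n\lambda^2=\langle1\rangle=-\ln(1-e^{-a}),\qquad s\lambda^2=\langle\xi\rangle=2\,\mathrm{Li}_2(e^{-a})+aN. \tag{1}
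$$

As $a\to0$, $N\simeq\ln(1/a)$ and $s\lambda^2\to\pi^2/3$.

Write the distribution as $b+b(1+b)\Phi$. The linearized Uehling–Uhlenbeck equation [13], with a momentum relaxation time $\tau(\epsilon)$, is

$$
\begin{aligned}
b_1(1+b_1)&\left[\frac{\mathbf k_1}{mT}\cdot(\nabla\mu+\xi_1\nabla T)+\frac{\Phi_1}{\tau(\epsilon_1)}\right]\\
&=-\frac{2\tilde g^2}{(2\pi)^3m^2}\int d^2k_2\,d^2k_3\,d^2k_4\;\delta^2(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4)\\
&\qquad\times\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,W\,(\Phi_1+\Phi_2-\Phi_3-\Phi_4).
\end{aligned}\tag{2}
$$

Here $W=(1+b_1)(1+b_2)b_3b_4$, which on the energy shell is symmetric under exchange of the initial and final pairs.

By rotational symmetry, $\Phi=-(mT^2)^{-1}\mathbf k\cdot[u^{(1)}(x)\nabla\mu+u^{(2)}(x)\nabla T]$. The functions $u^{(j)}$ are energy-resolved drift velocities. Set $r(x)=1/T\tau$, $\gamma=\tilde g^2/\pi^2$ and $\mathbf p=\mathbf k/\sqrt{2mT}$. Multiplying Eq. (2) by $\mathbf k_1v(x_1)$, integrating and symmetrizing gives $Q[u^{(j)},v]=\langle\xi^{j-1}v\rangle$. The bilinear form $Q$ is defined by

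$$
Q[u]=\langle ru^2\rangle+\gamma\,\mathcal E[u], \tag{3}
$$

$$
\mathcal E[u]=\frac1{4\pi^2}\int\prod_{i=1}^4d^2p_i\;\delta^2(\mathbf p_1+\mathbf p_2-\mathbf p_3-\mathbf p_4)\,\delta(x_1+x_2-x_3-x_4)\,W\,|\mathbf D|^2, \tag{4}
$$

where $\mathbf D=u_1\mathbf p_1+u_2\mathbf p_2-u_3\mathbf p_3-u_4\mathbf p_4$ and $u_i=u(x_i)$. The transport coefficients are

$$
L_{ij}=\frac{T^{i-1}}{2\pi}\ell_{ij},\qquad \ell_{ij}=\langle\xi^{i-1}u^{(j)}\rangle=\ell_{ji}.
$$

At $\gamma=0$ these are the independent-boson formulas of Ref. [2].

For a source $f=\alpha+\beta\xi$, the variational principle reads

$$
\ell[f]\equiv\alpha^2\ell_{11}+2\alpha\beta\ell_{12}+\beta^2\ell_{22}=\max_u\{2\langle fu\rangle-Q[u]\}. \tag{5}
$$

Imposing zero particle current with a Lagrange multiplier gives

$$
K\equiv\frac{2\pi\kappa}{T}=\ell_{22}-\frac{\ell_{12}^2}{\ell_{11}}=\max_{\langle u\rangle=0}\{2\langle\xi u\rangle-Q[u]\}. \tag{6}
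$$

The maxima are over functions with finite $\langle u^2\rangle$ and $Q[u]$. Their existence is shown in Sec. IV.

### B. Role of Dissipation

We assume only that $r\ge0$ is locally bounded on $(0,\infty)$ and is positive on a set of nonzero measure. It may depend on $a$. Let $\Lambda=\langle r\rangle$ be the total friction. For the limit $a\to0$ we distinguish two classes, with positive constants independent of $a$.

- **Regular dissipation:** $r\le C_r(1+x)^p$ and $\Lambda\ge c_r$.
- **Singular dissipation:** $r\ge c_rx^{-\theta}$ for $x\le1$, and $r\le C_r(x^{-p}+x^p)$ for all $x$.

Every power law of Ref. [2] is covered. It is regular for $\eta\le0$ and singular for $\eta>0$. Weakly coupled Ohmic and non-Ohmic baths, $r=\Gamma\xi^{\beta}$ with $\beta>0$, are regular. So are short-range impurities in the Born approximation, and any sum of regular mechanisms.

### C. Kinetic Regime

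Everything proved here is a statement about Eq. (2). That equation is expected to describe a weakly interacting gas with long-lived quasiparticles outside the Berezinskii–Kosterlitz–Thouless (BKT) fluctuation region [14], that is, for $a\gg\tilde g$. The Gaussian theory of Ref. [2] excludes the critical region as well.

The ratios $\mathcal S$ and $\mathcal L$ depend on the two rates only through $r/\gamma$. One can therefore take weak coupling at fixed $r/\gamma$ and then let $a\to0$. This is the meaning of "near condensation" below.

## II. Collisions as Jumps in Energy

We first show that the collision form can be written as

$$
\mathcal E[u]=\iint_{0<x<y}J(x,y)\,[u(x)-u(y)]^2\,dx\,dy,\qquad J\ge0. \tag{7}
$$

Thus collisions act on the drift velocity as a random walk in energy.

Fix four energies with $x_1+x_2=x_3+x_4=X$, and let $\mathbf P=\mathbf p_1+\mathbf p_2$. Then

$$
t\equiv\mathbf p_1\cdot\mathbf p_2=\mathbf p_3\cdot\mathbf p_4=(P^2-X)/2 .
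$$

At given $\mathbf P$, each pair has two configurations, which are mirror images about $\mathbf P$. The Jacobians are $\sqrt{x_1x_2-t^2}$ and $\sqrt{x_3x_4-t^2}$. Let $\Pi_<$ and $\Pi_>$ be the smaller and larger of $x_1x_2$ and $x_3x_4$. Using $d^2p_i=\frac12dx_i\,d\varphi_i$ and $d^2P\to2\pi\,dt$, we obtain

$$
\prod_id^2p_i\;\delta^2(\cdots)\;\to\;\frac\pi2\prod_idx_i\;\frac{dt}{\sqrt{(\Pi_<-t^2)(\Pi_>-t^2)}},\qquad t^2<\Pi_<, \tag{8}
$$

where the integrand is to be averaged over the mirror images.

Momentum conservation gives the identity

$$
|\mathbf D|^2=\sum_{i=1,2}\sum_{j=3,4}\mathbf p_i\cdot\mathbf p_j\,(u_i-u_j)^2-t\,[(u_1-u_2)^2+(u_3-u_4)^2].
$$

The last term drops out because the measure (8) is even in $t$.

Put $A=x_1-x_2$ and $B=x_3-x_4$. The mirror average replaces $\mathbf p_1\cdot\mathbf p_3$ by the product of the components along $\mathbf P$, which is $(P^2+A)(P^2+B)/4P^2$. Its even part in $t$ is

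$$
h(t)=\frac14\left[X+A+B+\frac{ABX}{X^2-4t^2}\right].
$$

This function is monotonic in $t^2$, and $h(0)=x_1x_3/X>0$. At the endpoint $t^2=\Pi_<$ we have $X^2-4t^2=\max(A^2,B^2)$. If $|A|\ge|B|$, the endpoint value is $(X+A)(1+B/A)/4\ge0$. The other case is symmetric. Hence $h\ge0$ throughout.

The four pairs $(i,j)$ contribute equally, as do the two orderings of $x_1$ and $x_3$. Take $x_1=x<x_3=y$, $x_4=w$ and $\rho=y-x$, so that $x_2=\rho+w$. This proves Eq. (7), with

$$
J(x,y)=b(y)[1+b(x)]\int_0^\infty dw\;b(w)[1+b(\rho+w)]\,M, \tag{9}
$$

$$
M=\frac1\pi\int\frac{h(t)\,dt}{\sqrt{(\Pi_<-t^2)(\Pi_>-t^2)}} .
$$

We will need bounds on $M$. The average of $X/(X^2-4t^2)$ with the normalized weight $1/\pi\sqrt{\Pi_<-t^2}$ is $1/\max(|A|,|B|)$. Since $A=x-w-\rho$ and $B=x-w+\rho$, the corresponding average of $h$ is $x-\frac12\min(x,w)$. Also $\Pi_>-\Pi_<=\rho|x-w|$. Because $h\ge0$,

$$
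\frac{x-\frac12\min(x,w)}{\sqrt{\Pi_>}}\le M\le\frac{x}{\sqrt{\rho\,|x-w|}}. \tag{10}
$$

## III. Bose Enhancement of the Collision Rate

In this section and the next, $C$ and $c$ are positive absolute constants. They do not depend on $a$, $\gamma$ or $r$.

Define

$$
F(x)=\int_0^xb(w)\,dw,\qquad R(x)=F(\max\{x,a\})\,[1+b(x)].
$$

We show that for every $u$ with $\langle u^2\rangle<\infty$ there is a constant $u_*$ such that

$$
\frac N4\big\langle\sqrt{1+b}\,(u-u_*)^2\big\rangle\le\big\langle R\,(u-u_*)^2\big\rangle\le C\,\mathcal E[u]. \tag{11}
$$

In particular, the collision operator has a gap of at least $c\gamma N$ above the uniform drift.

### A. A Factorized Lower Bound

Direct integration gives $F(a)=\ln(1+e^{-a})>1/4$ and $N-F(x)=\ln[1+b(x)]$. Therefore

$$
N\le F(\max\{x,a\})\,\big(1+4\ln[1+b(x)]\big).
$$

Since $1+4\ln z\le4\sqrt z$ for $z\ge1$, the first inequality in (11) follows.

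For the second, keep only $w\le y$ in Eq. (9). In that range $\Pi_>\le y^2$, so $M\ge x/2y$ by (10). Also $1+b(\rho+w)\ge1+b(2y)\ge\frac12[1+b(y)]$. Hence

$$
J(x,y)\ge q(x)\,\frac{F(y)\nu(y)}{4y^2},\qquad q(x)=x[1+b(x)]. \tag{12}
$$

Introduce the running mean and variance

$$
Z(y)=\int_0^yq\,dx,\qquad U(y)=\frac1{Z(y)}\int_0^yqu\,dx,\qquad V(y)=\int_0^yq\,[u-U(y)]^2dx .
$$

The function $V$ is nondecreasing, since it is the minimum of $\int_0^yq(u-u_0)^2dx$ over constants $u_0$. Since $1+b$ decreases, $Z(y)\ge yq(y)/2$. With $e=u-U$ we have

$$
\int_0^yq(x)[u(x)-u(y)]^2dx=Z(y)e(y)^2+V(y),\qquad |U'|=\frac{q|e|}{Z}\le\frac{2|e|}{y}. \tag{13}
$$

Insert this into (7) and (12), and use $\int_a^{2a}\nu\,dx\ge c$ in the term containing $V$. The result is

$$
\mathcal E[u]\ge\frac18\int_a^\infty\omega\,e^2\,dx+\frac{c}{a^2}V(a), \tag{14}
$$

where $\omega=xFb(1+b)^2$. Note that $\omega=R\nu$ for $x\ge a$.

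We choose $u_*=U(a)$. For $x\le a$ we have $R\nu\le q/a^2$, because $F(a)<1$ and $b(1+b)\le\xi^{-2}$. By (14), this range contributes at most $V(a)/a^2\le C\mathcal E[u]$ to the middle member of (11).

### B. Hardy Inequality

For the range $x\ge a$ we need the tail estimate

$$
\Omega(y)\equiv\int_y^\infty\omega\,dx\le C\,y\,\omega(y),\qquad y\ge a. \tag{15}
$$

Let $x\ge y\ge a$. Since $b(w)\le1/w$ and $F(y)>1/4$,

$$
F(x)\le F(y)[1+4\ln(x/y)].
$$

Next, $\xi/(1-e^{-\xi})$ lies between $(1+\xi)/2$ and $1+\xi$. So $\xi^3b(1+b)^2$ is comparable to $(1+\xi)^3e^{-\xi}$, which is decreasing up to a constant factor. As $x\le\xi\le2x$, we obtain

$$
\omega(x)\le C\,\omega(y)\,(y/x)^2\,[1+4\ln(x/y)].
$$

Integrating over $x$ gives (15).

Now let $\psi=U-u_*$, so that $\psi(a)=0$. Integrate by parts up to any $Y$ and discard the nonpositive boundary term:

$$
\int_a^Y\omega\psi^2dx\le2\int_a^Y\Omega\,|\psi\psi'|\,dx\le C\left(\int_a^Y\omega\psi^2dx\right)^{1/2}\left(\int_a^Y\omega x^2U'^2dx\right)^{1/2}.
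$$

By (13) and (14),

$$
\int_a^\infty\omega\psi^2dx\le C\int_a^\infty\omega e^2dx\le C\,\mathcal E[u]. \tag{16}
$$

Since $u-u_*=e+\psi$, this completes the proof of (11).

## IV. Transport at Finite Fugacity

Define $\|f\|^2=\langle f^2/\sqrt{1+b}\rangle$. The norms $\|1\|$ and $\|\xi\|$ are bounded uniformly in $a$, although $\langle1\rangle=N$ is not. Equation (11) and the Cauchy–Schwarz inequality give

$$
|\langle f(u-u_*)\rangle|\le C\,\|f\|\sqrt{\mathcal E[u]/N}. \tag{17}
$$

If $\langle u\rangle=0$, taking $f=1$ and then $f=\xi$ yields

$$
N|u_*|\le C\sqrt{\mathcal E[u]/N},\qquad |\langle\xi u\rangle|\le C\sqrt{\mathcal E[u]/N}. \tag{18}
$$

For $\gamma>0$, Eq. (11) controls $u-u_*$, and the term $\langle ru^2\rangle$ then controls $u_*$. Thus $Q$ is coercive for the norm $\langle u^2\rangle^{1/2}$. It is closed by Fatou's lemma. The maxima in (5) and (6) therefore exist and are unique.

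We now derive three sets of bounds. For every $r$ and every $\gamma>0$,

$$
\mathcal S>a>0,\qquad \kappa\le\frac{CT}{\gamma N}. \tag{19}
$$

If $\Lambda$ is finite, then

$$
\sigma\ge\frac{N^2}{2\pi\Lambda},\qquad \mathcal L\le\frac{C\Lambda}{\gamma N^3}. \tag{20}
$$

Let $\bar r=\Lambda/N$ and $\Delta=\|r-\bar r\|$. If $\Delta$ is finite as well, then

$$
\sigma\le\frac{N^2}{2\pi\Lambda}\left(1+\frac{C\Delta^2}{\gamma N\Lambda}\right),\qquad \left|\mathcal S-\frac sn\right|\le\frac{C\Delta}{\gamma N^2}. \tag{21}
$$

*Sign of the thermopower.* By (7), $Q[|u|]\le Q[u]$. Replacing $u$ by $|u|$ therefore cannot lower the functional (5) for $f=1$. Uniqueness gives $u^{(1)}\ge0$. Hence $\mathcal S=\langle\xi u^{(1)}\rangle/\langle u^{(1)}\rangle>a$.

*Thermal conductivity.* Drop $\langle ru^2\rangle$ from (6) and use (18). This gives

$$
K\le\max_{\mathcal E\ge0}\big(2C\sqrt{\mathcal E/N}-\gamma\mathcal E\big)=C^2/\gamma N.
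$$

*Conductivity.* A constant trial function in (5) gives $\ell_{11}\ge N^2/\Lambda$. Since $\mathcal L=K/\ell_{11}$, this proves (20). For the upper bound, write

$$
2\langle u\rangle-Q[u]=\Big\{\frac2{\bar r}\langle ru\rangle-\langle ru^2\rangle\Big\}+\Big\{\frac2{\bar r}\langle(\bar r-r)u\rangle-\gamma\mathcal E[u]\Big\}.
$$

The first brace is at most $N^2/\Lambda$. In the second, $\langle\bar r-r\rangle=0$, so (17) bounds it by $C\Delta^2/\bar r^2\gamma N$. This is the first inequality in (21).

*Size of the thermopower.* Write $u^{(1)}=\bar u(1+\phi)$, with $\bar u>0$ constant and $\langle\phi\rangle=0$. The equation $Q[u^{(1)},\phi]=\langle\phi\rangle=0$ gives

$$
\gamma\mathcal E[\phi]\le Q[\phi]=-\langle(r-\bar r)\phi\rangle\le C\Delta\sqrt{\mathcal E[\phi]/N}.
$$

Thus $\sqrt{\mathcal E[\phi]/N}\le C\Delta/\gamma N$. Since $\mathcal S=s/n+\langle\xi\phi\rangle/N$, Eq. (18) proves the second inequality in (21).

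## V. Universal Transport near Condensation

We now let $a\to0$ at fixed $\gamma>0$. A subscript $0$ denotes $a=0$. Constants may depend on $\gamma$ and on the parameters of the dissipation class.

### A. The Limiting Collision Operator

Define $\mathcal E_0$ by Eq. (7) with the kernel

$$
J_0(x,y)=\sqrt{\frac x\rho}\;b_0(y)\,[1+b_0(x)]\,[1+b_0(\rho)],\qquad \rho=y-x. \tag{22}
$$

It describes collisions in which one of the four atoms has negligible energy. This is the analogue of the condensate collision term of Ref. [7], although here there is no condensate.

Let $\mathcal D$ be the space of functions with $\langle v^2\rangle_0$ and $\mathcal E_0[v]$ finite. Since $\nu_0\simeq1/x$ at small $x$, the first condition excludes constants and acts as a boundary condition at zero energy. Define the matrix $G$ by

$$
G[\alpha+\beta x]\equiv\alpha^2G_{11}+2\alpha\beta G_{12}+\beta^2G_{22}=\sup_{v\in\mathcal D}\{2\langle(\alpha+\beta x)v\rangle_0-\mathcal E_0[v]\}. \tag{23}
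$$

No parameter appears in this definition, so the $G_{ij}$ are pure numbers. We need four properties.

**(i) For $v\in\mathcal D$, $\mathcal E[v]/N\to\mathcal E_0[v]$.**

Since $b\le b_0$ and $b$ is decreasing, (9) and (10) give

$$
J\le J_0\,\sqrt x\int_0^\infty\frac{b(w)\,dw}{\sqrt{|x-w|}}\le\sqrt2\,(N+4)\,J_0. \tag{24}
$$

For the last step, split the integral at $|w-x|=x/2$ and use $b\le2/x$ on the inner part.

The measure $b(w)\,dw/N$ has unit mass and concentrates at $w=0$. Both bounds in (10) tend to $\sqrt{x/\rho}$ there. By the upper bound, any range $w>\varepsilon$ contributes $O(1/N)$ to $J/N$. Hence $J/N\to J_0$ pointwise, and dominated convergence proves (i).

**(ii) $G$ is finite and positive definite, and $G_{12}>0$.**

Apply (11) to $v\in\mathcal D$. By (24), $\langle(v-v_*)^2\rangle$ stays bounded, and so does $\langle v^2\rangle\le\langle v^2\rangle_0$. Thus $Nv_*^2$ is bounded and $v_*\to0$. Since $R/N\to1+b_0$ pointwise, Fatou's lemma gives

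$$
\langle(1+b_0)v^2\rangle_0\le C\,\mathcal E_0[v]. \tag{25}
$$

So $\mathcal D$ is a Hilbert space with norm $\mathcal E_0^{1/2}$, and the functionals $\langle v\rangle_0$ and $\langle xv\rangle_0$ are bounded on it. They are linearly independent, because $\mathcal D$ contains all smooth functions with compact support in $(0,\infty)$. The matrix $G$ is their Gram matrix. The maximizer for the source $1$ is nonnegative, as in Sec. IV, which gives $G_{12}>0$.

**(iii) Bounded functions that vanish near $x=0$ are dense in $\mathcal D$.**

Clip $v$ at the levels $\pm H$. The remainder has increments no larger than those of $v$ and tends to zero pointwise as $H\to\infty$. By dominated convergence, it tends to zero in $\mathcal D$.

Next let $\chi$ equal $1$ on $[0,\varepsilon]$, equal $0$ beyond $2\varepsilon$, and be linear in between. We show that $\mathcal E_0[\chi v]\to0$ as $\varepsilon\to0$. For $x<y$, write

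$$
\chi(x)v(x)-\chi(y)v(y)=\chi(x)[v(x)-v(y)]+v(y)[\chi(x)-\chi(y)].
$$

The contribution of the first term vanishes by dominated convergence.

In the second term, $|\chi(x)-\chi(y)|\le4\rho/y$, and the difference is zero unless $x<2\varepsilon$. Since $x[1+b_0(x)]$ is increasing,

$$
J_0\le y\,[1+b_0(y)]\,\nu_0(y)\,x^{-1/2}\rho^{-3/2}.
$$

Consequently

$$
\int_0^yJ_0\,[\chi(x)-\chi(y)]^2dx\le32\,[1+b_0(y)]\,\nu_0(y)\,\min(1,2\varepsilon/y)^{1/2}.
$$

The second contribution therefore also vanishes, by (25) and dominated convergence.

**(iv) Let $a\to0$ along a sequence, let $\mathcal E[v_a]/N$ be bounded, and put $\tilde v_a=v_a-(v_a)_*$. Then, for $f=\alpha+\beta\xi$,**

$$
\limsup\big\{2\langle f\tilde v_a\rangle-\mathcal E[v_a]/N\big\}\le G[\alpha+\beta x].
$$

Pass to a subsequence that attains the upper limit. By (11), the functions $\tilde v_a(1+b)^{1/4}\nu^{1/2}$ are bounded in $L^2(dx)$. A further subsequence converges weakly, to a limit that we write as $v(1+b_0)^{1/4}\nu_0^{1/2}$. In particular $\langle v^2\rangle_0<\infty$.

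The functions $f(1+b)^{-1/4}\nu^{1/2}$ converge strongly in $L^2(dx)$, by dominated convergence. Hence $\langle f\tilde v_a\rangle\to\langle(\alpha+\beta x)v\rangle_0$. Also $\tilde v_a\to v$ weakly in $L^2$ on compact subintervals of $(0,\infty)$.

Let $J^{(k)}$ be the infimum of $J/N$ over all terms of the sequence after the $k$th. Restrict the form with kernel $J^{(k)}$ to a compact subinterval. It is convex and, by Fatou's lemma, lower semicontinuous. It is therefore weakly lower semicontinuous, so its value at $v$ is at most $\liminf\mathcal E[v_a]/N$.

The kernels $J^{(k)}$ increase to $J_0$. Enlarging $k$ and the interval gives $\mathcal E_0[v]\le\liminf\mathcal E[v_a]/N$. Thus $v\in\mathcal D$, and (23) proves (iv).

### B. Regular Dissipation

For every regular mechanism and every $\gamma>0$,

$$
\boxed{\;\mathcal S\simeq\frac{\pi^2}{3N},\qquad \kappa\simeq\frac{\pi G_{22}}{2}\,\frac{T}{\tilde g^2N},\qquad \sigma\simeq\frac{N^2}{2\pi\Lambda},\qquad \mathcal L\simeq\frac{G_{22}\Lambda}{\gamma N^3}\;} \tag{26}
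$$

where $\simeq$ means that the ratio tends to one.

In this class $\bar r$ and $\|r\|$ are bounded, so $\Delta$ is bounded, while $\Lambda\ge c_r$. Equations (1), (20) and (21) then give the laws for $\mathcal S$ and $\sigma$, with relative error $O(1/N)$. It remains to prove that $\gamma NK\to G_{22}$.

Substituting $u=v/\gamma N$ in (6) gives

$$
\gamma NK=\max_{\langle v\rangle=0}\left\{2\langle\xi v\rangle-\frac{\mathcal E[v]}N-\frac{\langle rv^2\rangle}{\gamma N}\right\}.
$$

The maximum is nonnegative. By (18), the maximizer therefore has bounded $\mathcal E[v]/N$, and $v_*=O(1/N)$. Dropping the last term and applying (iv) gives $\limsup\gamma NK\le G_{22}$.

Conversely, take a bounded $v\in\mathcal D$ that vanishes near zero, and use $v-\langle v\rangle/N$ as the trial function. The subtracted constant is $O(1/N)$ and $\Lambda=O(N)$, so the last term is $O(1/N)$. By (i), the other terms tend to $2\langle xv\rangle_0-\mathcal E_0[v]$. By (iii), the supremum over such $v$ is $G_{22}$. This proves (26).

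### C. Singular Dissipation

For every singular mechanism and every $\gamma>0$, we show that $\gamma N\ell_{ij}\to G_{ij}$. Consequently

$$
\boxed{\;\sigma\simeq\frac{\pi G_{11}}{2\tilde g^2N},\qquad \mathcal S\to\frac{G_{12}}{G_{11}}>0,\qquad \mathcal L\to\frac{G_{11}G_{22}-G_{12}^2}{G_{11}^2}>0\;} \tag{27}
$$

The last limit is a bosonic Wiedemann–Franz law. Its value is independent of the interaction strength and of the form and strength of the dissipation.

Substitute $u=v/\gamma N$ in (5), and write $E=\mathcal E[v]/N$ and $E_r=\langle rv^2\rangle/\gamma N$. Then

$$
\gamma N\ell[f]=\max_v\{2\langle fv\rangle-E-E_r\}.
$$

For a bounded $v\in\mathcal D$ that vanishes near zero, $E_r=O(1/N)$. Properties (i) and (iii) give $\liminf\gamma N\ell[f]\ge G[\alpha+\beta x]$.

For the reverse inequality, consider the interval $I=[a,2a]$ at small $a$. On it,

$$
\int_I\nu\,dx\ge c,\qquad R\ge c/a,\qquad r\ge c\,a^{-\theta}.
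$$

Using (11), we find

$$
v_*^2\le C\int_I\big[(v-v_*)^2+v^2\big]\nu\,dx\le CN\,(aE+a^\theta E_r).
$$

Since $N$ grows only logarithmically,

$$
|v_*\langle f\rangle|\le CN|v_*|=o(1)\sqrt{E+E_r}.
$$

Together with (17), this gives $|\langle fv\rangle|\le C\sqrt{E+E_r}$. The maximizer obeys $\langle fv\rangle=E+E_r$, so $E+E_r$ is bounded and $v_*\langle f\rangle\to0$. Dropping $E_r$ and applying (iv) gives $\limsup\gamma N\ell[f]\le G[\alpha+\beta x]$.

This holds for all $\alpha$ and $\beta$, so each matrix element converges. Equation (27) now follows from (ii).

## VI. Results: Comparison with Collisionless Theory and Experiment

The table compares the limit $a\to0$ for $\tau\propto\epsilon^{\eta/2}$, with $N\simeq\ln(1/a)$. The collisionless entries follow from the formulas of Ref. [2].

| Dissipation | $\mathcal S$, no collisions | $\mathcal S$, any $\gamma>0$ | $\mathcal L$, no collisions | $\mathcal L$, any $\gamma>0$ |
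|---|---|---|---|---|
| $\eta=-2$ (Ohmic) | $\propto aN$ | $\pi^2/3N$ | $\propto a$ | $\propto N^{-3}$ |
| $-2<\eta<0$ | $\propto a^{-\eta/2}$ | $\pi^2/3N$ | $\propto a^{-\eta/2}$ | $\propto N^{-3}$ |
| $\eta=0$ (impurities) | $\pi^2/3N$ | $\pi^2/3N$ | $\propto N^{-1}$ | $\propto N^{-2}$ |
| $\eta>0$ | depends on $\eta$ | $G_{12}/G_{11}$ | depends on $\eta$ | $\det G/G_{11}^2$ |

The limits $\gamma\to0$ and $a\to0$ do not commute. In the collisionless Ohmic theory the divergence $\sigma\propto1/a$ comes from slow atoms that hardly relax. Equation (11) shows that collisions couple these atoms strongly to the rest of the gas. For $r=\Gamma\xi$ we have $\Lambda=\Gamma s\lambda^2$ and $\Delta\le C\Gamma$, so (21) gives

$$
\sigma\le C\left(\frac{N^2}{\Gamma}+\frac N\gamma\right),\qquad \left|\frac{n\mathcal S}{s}-1\right|\le\frac{C\,\Gamma}{\gamma N}
$$

for all $0<a\le1$, with $C$ absolute. The approach to universality is thus controlled by $\Gamma/\gamma N$.

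With singular dissipation the slowest atoms are instead pinned. The current is then limited by collisions with them, which explains why $r$ drops out of (27).

For the experiment of Ref. [1], Ref. [2] quotes a collision time of 2 ms and a relaxation time of 20 ms, so collisions cannot be neglected there. The observed fall of $\mathcal S$ and $\mathcal L$ with increasing degeneracy agrees in trend with (26). We do not attempt a fit.

The reported sign change of $\mathcal S$ is excluded in Eq. (2) by the bound (19), for every $\tau(\epsilon)$ and every collision strength. It requires physics outside normal-state kinetics with a relaxation time, such as the superfluid counterflow suggested in Ref. [1].

## VII. Conclusions

The dependence of bosonic transport on the dissipation exponent, found in Ref. [2], is largely removed near condensation once collisions are included. For regular dissipation, the thermopower obeys the parameter-free law $n\lambda^2\mathcal S\to\pi^2/3$, and the thermal conductivity is fixed by the interaction and the degeneracy. Dissipation survives only in $\sigma$ and $\mathcal L$, through the single number $\Lambda$. For singular dissipation it drops out of all the leading coefficients, and the Lorenz number tends to a universal constant.

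These results are exact for the kinetic equation and do not describe the BKT critical region. The approach to the limit is only logarithmic, so at a given coupling the finite-fugacity bounds (19)–(21) are the more direct statement. The constants $G_{ij}$ are defined by (22) and (23) and have been shown to be finite and positive, but we have not evaluated them.
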